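# Can black holes tell us how the constants vary?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duff has argued that black holes cannot distinguish a varying $c$ from a varying $e$, because the two differ only by a choice of units. He left open whether they can distinguish between different variations of the *dimensionless* constants, for want of solutions containing both a charged black hole and varying constants. I settle this question for slow variations and classical, spherical, non-extremal black holes, in Einstein gravity coupled to any number of massless scalars and abelian gauge fields. A path through the static black holes of fixed charges can be followed, to arbitrary accuracy, by solutions of the full nonlinear equations if and only if the entropy does not decrease along it. The solutions exist for all future time and have regular event horizons. Neither the charges nor the total change in the constants need be small. In particular, eleven-dimensional supergravity has charged black holes around which a fine structure constant and six mass ratios follow any prescribed, sufficiently slow history within any given compact range.

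## 1 Allowed versus realised variations

A process may break no known law and still fail to occur in any solution of the equations of motion. The second law of thermodynamics tells us which processes are forbidden. It does not promise that the others happen.

This gap matters in the debate on varying constants. A Reissner–Nordström black hole with mass $\mu$ and charge $q$, measured in Planck units, has entropy $\pi ks$, where

$$
s=\left[\mu+\sqrt{\mu^2-q^2}\right]^2,\qquad q^2=n^2\alpha \tag{1}
$$

and $n$ is an integer. Davies, Davis and Lineweaver [1] used this entropy to argue that an increase of $\alpha$ should be blamed on $c$ rather than on $e$. Duff [2] replied that these are two descriptions of the same physics, and that only variations of pure numbers such as $\mu$ and $q$ can be at issue.

That leaves a unit-independent question: which variations of these numbers does a black hole permit? As section 3.2 of [2] points out, one cannot just insert functions of time into (1). Varying constants are scalar fields, which gravitate and fall into the hole. One needs time-dependent solutions, and Duff knew of no suitable ones in M-theory.

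Two partial answers are available. In the adiabatic approximation, the mass adjusts so as to keep the entropy fixed [3, 4, 5, 6]. There are also exact, maximally charged solutions with particular power-law time dependence [7, 8]. Neither approach determines which histories the field equations admit.

I shall show that, for slow variations, *the second law is the only restriction*. Moreover, it restricts only the response of the hole's own mass, and says nothing about the constants measured around the hole. Thus Duff's conclusion extends from the dimensional constants, where it is a matter of units, to the dimensionless ones, where it is a theorem about dynamics.

Section 2 states the results, section 3 proves them and section 4 applies them. Section 5 compares them with earlier views.

## 2 Constants, scalars and black holes

### 2.1 The theories

I use Planck units, so that every quantity below is a pure number. The action is

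$$
\frac1{16\pi}\int d^4x\sqrt{-g}\left[R_g-2\mathcal G_{ij}(\phi)\,\partial\phi^i\cdot\partial\phi^j-f_{IJ}(\phi)F^I\cdot F^J-\tilde f_{IJ}(\phi)F^I\cdot{*F^J}\right]. \tag{2}
$$

The scalars, of which there is at least one, range over an open subset of Euclidean space called the moduli space. The couplings are arbitrary smooth functions, with $\mathcal G$ and $f$ positive definite. The "constants" (gauge couplings, angles and mass ratios) are functions of $\phi$. I write $\|\cdot\|$, $\nabla$ and $\Gamma(\cdot,\cdot)$ for the norm, gradient and Christoffel symbols of $\mathcal G$, and $|\cdot|$ for the Euclidean norm.

In spherical symmetry the Maxwell equations are solved in terms of conserved electric and magnetic charges. These enter the remaining equations through one function $V(\phi)\ge0$, the black hole potential [9]. For a single electric charge, $V=n^2\alpha(\phi)$. The gauge fields have the stress tensor of a Coulomb field of squared charge $V$, and the scalars obey

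$$
\Box\phi+\Gamma(\partial_\mu\phi,\partial^\mu\phi)=\frac{\nabla V}{2r^4}. \tag{3}
$$

Write the metric in terms of advanced time $v$ and area radius $r$:

$$
ds^2=-Nb\,dv^2+2N\,dv\,dr+r^2d\Omega^2,\qquad N>0. \tag{4}
$$

A prime denotes $\partial_r$, and a dot the derivative of a function of $v$ alone. Outgoing radial light rays are tangent to $L=\partial_v+\tfrac12b\,\partial_r$. The mass function $m$ is defined by $1-2m/r=b/N$.

As in Christodoulou's treatment of a single scalar [10], I take $h=(r\phi)'$ as the basic unknown. With $U=N\nabla V/4r^3$ and an auxiliary vector $A$, consider the radial equations

$$
(r\phi)'=h, \tag{5a}
$$
$$
N'=rN\|\phi'\|^2, \tag{5b}
$$
$$
(rb)'=N\left(1-V/r^2\right), \tag{5c}
$$
$$
A'=-\tfrac12b\phi'-\Gamma(\phi',A)+U, \tag{5d}
$$

the transport equation

$$
Lh=-\tfrac12b'(h-\phi)-\Gamma(\phi',A)+U, \tag{6}
$$

and the Raychaudhuri equation

$$
L(Lr)-\left(L\ln N+\tfrac12b'\right)Lr=-r\|L\phi\|^2. \tag{7}
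$$

**Lemma 1.** *Let smooth fields satisfy (5) and (6) in a region swept out by intervals of constant $v$, all meeting one outgoing ray. If $A=rL\phi$ and (7) hold on that ray, then they hold everywhere, and so do all the field equations of (2).*

*Proof.* Equation (5a) gives the identities

$$
(rL\phi)'=Lh+\tfrac12b'(h-\phi)-\tfrac12b\phi',
$$
$$
\tfrac12rN\left[\Box\phi+\Gamma(\partial_\mu\phi,\partial^\mu\phi)\right]=Lh+\tfrac12b'(h-\phi)+\Gamma(\phi',rL\phi).
$$

By the first, (5d) and (6) imply $(A-rL\phi)'=0$, so $A=rL\phi$ everywhere. By the second, (6) is then (3). Since all the matter equations hold, $\mathcal E_{\mu\nu}=G_{\mu\nu}-8\pi T_{\mu\nu}$ is conserved.

Label the outgoing rays by $x$, with $\partial_xr>0$. The metric becomes $2W\,dv\,dx+r^2d\Omega^2$, where $W=N\partial_xr$ and $L\ln W=L\ln N+b'/2$. In these coordinates (5b), (5c) and (7) say that $\mathcal E_{xx}$, $\mathcal E_{xv}$ and $\mathcal E_{vv}$ vanish, respectively. Given the first two, the $x$ component of the conservation law makes the angular part of $\mathcal E$ vanish. The $v$ component then reads $\partial_x(r^2\mathcal E_{vv})=0$, which carries (7) from one ray to all the others. $\square$

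### 2.2 Static black holes

Static solutions will carry bars. A *regular family* is a family of static solutions $(\bar\phi,\bar N,\bar b)$ with the same conserved charges, labelled by a parameter $p$ in a neighbourhood of a compact subset $\mathcal P$ of Euclidean space, such that:

- the horizon radius $\bar\rho(p)$ is smooth in $p$, and for some $0<d<\min\bar\rho$ the fields are smooth functions of $(p,1/r)$ on $\bar\rho-d\le r\le\infty$;
- $\bar N=\bar b=1$ at $r=\infty$, and $\bar b>0$ for $r>\bar\rho$;
- $\bar b(\bar\rho)=0$, and the surface gravity $\kappa=\bar b'(\bar\rho)/2$ is positive.

These are ordinary non-extremal, asymptotically flat black holes. Each has an entropy $s=\bar\rho^{\,2}$, a mass $\mu$, and ambient constants determined by $\phi_\infty=\bar\phi(\infty)$. I make no assumption about their stability. Examples are given in section 4.

Put $\bar h=(r\bar\phi)'$ and $\bar A=r\bar b\bar\phi'/2$. Smoothness in $1/r$ and compactness give

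$$
|\bar\phi'|+|\bar b'|\le\frac C{r^2},\qquad |\bar h'|\le\frac C{r^3},\qquad |\bar A|\le\frac{C|\bar b|}r,\qquad |\bar b|+|\ln\bar N|+|\partial_p\bar h|\le C. \tag{8}
$$

Here and below, $C$ denotes constants depending only on the theory and the family. Let $\kappa_0=\min\kappa$ and $\lambda_0=1+2\max\bar\rho$. After decreasing $d$, we may assume that $d<1$, that $\bar b'\ge\kappa_0$ for $|r-\bar\rho|\le d$, and that $\bar b\ge b_0>0$ for $r\ge\bar\rho+d/4$.

### 2.3 Changing black holes

By an *event horizon* I mean an outgoing null hypersurface $r=\rho(v)$ of bounded radius, outside which every outgoing radial ray reaches $r=\infty$. Given a history $p(v)$, barred quantities are evaluated at $p(v)$.

**Theorem 1.** *For every regular family there are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $v_0\ge\lambda_0$. Let $p:[v_0,\infty)\to\mathcal P$ be any smooth history with*

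$$
\left|\frac{dp}{d\ln v}\right|\le\varepsilon,\qquad \frac{d}{dv}s(p(v))\ge0. \tag{9}
$$

*Then the field equations have a smooth solution with the given charges on a region $v\ge v_0$, $\rho(v)\le r\le R(v)$. Both boundaries are outgoing null hypersurfaces, with $R(v_0)=v_0$ and $R(v)\le Cv$. The solution has these properties.*

*(i) It follows the history:*

$$
|\rho-\bar\rho|\le C\sqrt{\frac\varepsilon v},\qquad |\phi-\bar\phi|+|N-\bar N|+|b-\bar b|\le C\sqrt{\frac{\varepsilon r}v}. \tag{10}
$$

*(ii) It extends smoothly across $r=\rho(v)$, which is an event horizon. The outgoing radial rays outside it are future complete.*

*(iii) If $s(p(v))$ is constant, the scalars on the horizon are exactly $\bar\gamma(v)=\bar\phi(\bar\rho)$. The actual entropy $\rho^2$ then obeys*

$$
\ln\frac{\rho^2(\infty)}{\rho^2(v)}=2\int_v^\infty\frac{\|\dot{\bar\gamma}\|^2}{\kappa}\,dt+O\!\left(\frac{\varepsilon^2}{v^2}\right)=O\!\left(\frac{\varepsilon^2}v\right). \tag{11}
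$$

*(iv) If $p(v)$ is eventually constant, the differences in (10) tend to zero uniformly in $r$ as $v\to\infty$. The mass function has a finite limit, the Bondi mass, along every escaping ray.*

The first condition in (9) says that the constants change little while the age $v$ doubles. Since $\int dv/v$ diverges, it places no bound on the length of the path, and the history need not converge.

Call a smooth path $p(\tau)$, $0\le\tau\le1$, in a regular family *realisable* if the following holds for every prescribed accuracy. There are a smooth solution of the form (4) with an event horizon, and a continuous non-decreasing function $\tau(v)$ onto $[0,1]$, such that the horizon radius and the exterior fields $\phi,N,b$ agree uniformly, to that accuracy, with those of the static black hole $p(\tau(v))$.

**Theorem 2.** *A path is realisable if and only if $s$ is non-decreasing along it.*

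The "only if" is Hawking's area theorem [11]. The new part is the converse.

## 3 Making the constants vary

The idea is to prescribe what happens on the event horizon and then solve outwards. The field equations work out which incoming scalar radiation is needed. No outer boundary condition is imposed, and this is why stability is not required.

Data on the horizon have been used to construct black holes in [12, 13], and the estimate near the horizon exploits the red-shift in the manner of Dafermos and Rodnianski [14]. The task here is to control the solution out to $r\sim v$, for all time, while the constants drift through a large distance.

Throughout, $\delta(v)=(\varepsilon/v)^{1/2}$. By (9), the derivatives of $\bar\rho$, $\bar\gamma$ and $\kappa$ are $O(\delta^2)$.

### 3.1 Start from the horizon

We supply the required entropy with small wave packets. Let $v_k=v_0+k$. Fix a smooth function $\chi$, compactly supported in $(0,1)$, with $\int\dot\chi^2=1$. On $[v_k,v_{k+1}]$ put

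$$
\gamma(v)=\bar\gamma(v)+\chi(v-v_k)\,u_k,\qquad \|u_k\|^2=\kappa(v_k)\ln\frac{\bar\rho(v_{k+1})}{\bar\rho(v_k)}, \tag{12}
$$

where $u_k$ is any vector with this norm at $\bar\gamma(v_k)$. Such a vector exists because $s$ is non-decreasing. This is the only use of that hypothesis.

The curve $\gamma$ is smooth and $|\gamma-\bar\gamma|+|\dot\gamma|\le C\delta$. Over one interval $\mathcal G(\gamma)$ and $\kappa$ change by $O(\delta)$, and the terms in $\|\dot\gamma\|^2$ containing $\dot{\bar\gamma}$ are $O(\delta^3)$. Hence

$$
\int_{v_k}^{v_{k+1}}\frac{\|\dot\gamma\|^2}\kappa\,dv=\ln\frac{\bar\rho(v_{k+1})}{\bar\rho(v_k)}+O\!\left(\delta(v_k)^3\right). \tag{13}
$$

Next we find the expansion rate $\theta$ of the horizon from

$$
\theta(v)=\int_v^\infty e^{-\int_v^t\kappa}\left(\theta^2+\|\dot\gamma\|^2\right)dt. \tag{14}
$$

If $0\le\theta\le K\delta^2$, the right side lies between $0$ and $(K^2\varepsilon+C)\delta^2/\kappa_0$. Its Lipschitz constant in the norm $\sup|\theta|/\delta^2$ is at most $2K\varepsilon/\kappa_0$. For $K=2C/\kappa_0$ and small $\varepsilon$, the contraction principle therefore gives a solution with $0\le\theta\le K\delta^2$. It is smooth and satisfies $\kappa\theta=\dot\theta+\theta^2+\|\dot\gamma\|^2$. Dividing by $\kappa$ and integrating by parts,

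$$
\int_v^{\tilde v}\theta\,dt=\int_v^{\tilde v}\frac{\|\dot\gamma\|^2}\kappa\,dt+\left[\frac\theta\kappa\right]_v^{\tilde v}+\int_v^{\tilde v}\left(\frac{\theta\dot\kappa}{\kappa^2}+\frac{\theta^2}\kappa\right)dt. \tag{15}
$$

Let $F(v)=\int_{v_0}^v\theta\,dt-\ln\bar\rho(v)$. The last two terms in (15) are $O(\delta(v)^2)$, as are the contributions of incomplete unit intervals. The errors in (13) sum to $O(\varepsilon^{3/2}v^{-1/2})$. So $|F(\tilde v)-F(v)|\le C\delta(v)$ for all $\tilde v\ge v$, and $F$ has a limit $F_\infty$. Define $\rho=\bar\rho\,e^{F-F_\infty}$. Then

$$
\dot\rho=\theta\rho,\qquad \ddot\rho-\kappa\dot\rho=-\rho\|\dot\gamma\|^2,\qquad |\rho-\bar\rho|\le C\delta. \tag{16}
$$

Finally, let $\bar y=\bar\rho/\bar N(\bar\rho)$ and solve

$$
\dot y+\kappa y=\tfrac12\left(1-V(\gamma)/\rho^2\right),\qquad y(v_0)=\bar y(v_0). \tag{17}
$$

By (5c), $\kappa\bar y=\tfrac12(1-V(\bar\gamma)/\bar\rho^{\,2})$. Thus $y-\bar y$ obeys the same damped equation with a source $O(\delta)$. Since $\delta(t)\le(1+v-t)\delta(v)$ for $v_0\le t\le v$, it follows that $|y-\bar y|\le C\delta$. In particular $y>0$.

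The data on $r=\rho(v)$ are

$$
\phi=\gamma,\qquad N=\rho/y,\qquad b=2\dot\rho,\qquad A=\rho\dot\gamma. \tag{18}
$$

The third condition makes this curve an outgoing ray, and the fourth says that $A=rL\phi$ on it. By (5c) and (17), on this ray

$$
L\ln N+\frac{b'}2=-\frac{\dot y}y+\frac{1-V/\rho^2}{2y}=\kappa .
$$

So (16) gives (7), and the conditions that Lemma 1 places on the ray are met. Each quantity in (18) differs by $O(\delta)$ from the corresponding static field at $r=\rho$.

### 3.2 Work outwards

On the initial cone $v=v_0$ take $h=\bar h$. Label each outgoing ray by its initial radius $x\in[x_0,v_0]$, where $x_0=\rho(v_0)$. The unknowns are $h(v,x)$ and $j(v,x)=\partial_xr$, with $j=1$ initially.

Given $h$ and $j>0$ at one time, put $r=\rho+\int_{x_0}^xj\,dx$ and solve (5a)–(5d) in that order from the data (18). This takes three quadratures and one linear ordinary differential equation. It is possible whenever $\phi$ stays in the moduli space.

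Now evolve $h$ by (6), and $j$ by

$$
Lj=\tfrac12b'j, \tag{19}
$$

reading $L$ as $\partial_v$ at fixed $x$. This reading is consistent, because (18) and (19) give $\partial_vr|_x=b/2$. We have obtained an ordinary differential equation with smooth right side in each Banach space $C^k[x_0,v_0]$. It has a unique smooth solution for a short time.

The solution continues past any finite time up to which $(r,\phi,N,b,A)$ remain in a compact subset of their allowed range. To see this, eliminate $\phi'$ and $b'$ using (5a) and (5c). The right sides of (6) and (19) are then affine in $(h,j)$, with coefficients that are smooth functions of $(r,\phi,N,b,A)$. So $h$ and $\ln j$ stay bounded. By (5), $k$ derivatives of the coefficients in $x$ involve at most $k-1$ derivatives of $(h,j)$. Induction and Gronwall's inequality then bound every $C^k$ norm. The solution thus has a smooth limit at the time in question, from which it can be restarted.

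### 3.3 Along one light cone

Write $\Delta\phi=\phi-\bar\phi$, and similarly for the other fields, and put $\eta=h-\bar h$. At fixed $v$ define

$$
Y(r)=\int_\rho^r\frac{|\eta|^2}{t^{3/2}}\,dt,\qquad X(r)^2=\delta^2+r^{1/2}Y(r),\qquad X_*=X(R), \tag{20}
$$

where $R(v)$ is the radius of the outermost ray. The function $X$ is non-decreasing in $r$. Note that $r$ is bounded below by a positive constant.

**Lemma 2.** *There is $X_0\in(0,1]$ such that, if $X_*\le X_0$, then $\phi$ lies in a fixed compact subset of the moduli space, $|\ln N|\le C$, and*

$$
|\Delta\phi|+|\Delta N|+|\Delta b|+r|\Delta b'|\le CX, \tag{21}
$$
$$
|\Delta A|\le C\delta+C\int_\rho^r\left(|\Delta\phi'|+\frac X{t^2}\right)dt\le CX. \tag{22}
$$

*Moreover $2\partial_v\eta+(b\eta)'=J$, where*

$$
|J|\le C_1\left[\delta^2+\frac X{r^2}+\frac{|\bar b|\,|\eta|}{r^2}+\frac Xr\left(|\eta|+|\Delta\phi|\right)\right] \tag{23}
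$$

*and $C_1$ depends only on the theory and the family.*

*Proof.* Integrate $(r\Delta\phi)'=\eta$ and apply the Cauchy–Schwarz inequality. For $\rho\le t\le r$ this gives

$$
|\Delta\phi(t)|\le C\delta/t+t^{1/4}Y(r)^{1/2}.
$$

We also have $\int_\rho^r|\eta|\,dt/t\le CX$ and $\int_\rho^r|\eta|^2dt/t\le X^2$. Since $\Delta\phi'=(\eta-\Delta\phi)/r$, it follows that

$$
|\Delta\phi|+\int_\rho^r|\Delta\phi'|\,dt\le CX,\qquad \int_\rho^rt|\Delta\phi'|^2dt\le CX^2. \tag{24}
$$

For small $X_0$, $\phi$ therefore lies in a fixed compact neighbourhood of the static values. There the couplings and their derivatives are bounded.

From (5b) and (8),

$$
\left|\left(\ln(N/\bar N)\right)'\right|\le C\left(r|\Delta\phi'|^2+|\Delta\phi'|/r+|\Delta\phi|/r^3\right).
$$

By (24), $|\ln(N/\bar N)|\le CX$. Then (5c) gives $|(r\Delta b)'|\le CX$, and (21) follows.

From (5d),

$$
|\Delta A'|\le C\left(|\phi'|\,|\Delta A|+|\Delta\phi'|+X/r^2\right).
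$$

Since $\int|\phi'|\,dr\le C$, Gronwall's inequality gives (22).

Finally, subtract from (6) its static counterpart at the frozen value $p(v)$. The result is

$$
J=-2\partial_v\bar h-\Delta b\,\bar h'+b'\Delta\phi-\Delta b'\,r\bar\phi'-2\Delta[\Gamma(\phi',A)]+2\Delta U .
$$

The first term is $O(\delta^2)$. The second, fourth and sixth are $O(X/r^2)$. The third is at most $C(r^{-2}+X/r)|\Delta\phi|$. The fifth is at most $C|\Delta\phi'|\,|A|+CX/r^2$, where $|A|\le C(|\bar b|/r+X)$ and $|\Delta\phi'|\le(|\eta|+|\Delta\phi|)/r$. This proves (23). $\square$

### 3.4 From one light cone to the next

The linear terms in (23) are not small, because the charges are not small. However, $X(r)$ depends on $\eta$ only at radii below $r$. A weight that falls steeply outwards can absorb such terms.

For a large constant $\Lambda$ and any $\lambda\in[\lambda_0,\infty]$, put

$$
w=\frac{e^{\Lambda/r}}r,\qquad \ell=\min(\lambda,R),\qquad E_\lambda=\int_\rho^\ell w|\eta|^2dr,\qquad D_\lambda=\int_\rho^\ell\frac wr|\eta|^2dr .
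$$

**Lemma 3.** *One can choose $\Lambda$, a smaller $X_0$ and $c_1\in(0,1]$, depending only on the theory and the family, so that as long as $X_*\le X_0$,*

$$
\dot E_\lambda+\frac{c_1}{\min(\lambda,v)}E_\lambda\le C\delta^2. \tag{25}
$$

*Proof.* In this proof, constants depending on $\Lambda$ are written $C_\Lambda$. By Lemma 2, $b$ is bounded, and it is positive for $r\ge\lambda_0$ if $X_0$ is small. So $R$ increases and $R\le Cv$. The equation for $\eta$ implies

$$
2\partial_v|\eta|^2+(b|\eta|^2)'+b'|\eta|^2=2\eta\cdot J .
$$

Multiply by $w$ and integrate. The boundary terms at $\rho$ and $R$ cancel against the motion of these boundaries, because both are null. The term at $r=\lambda$, when present, has a favourable sign. Thus

$$
2\dot E_\lambda+\int_\rho^\ell w\left(b'+\frac br+\frac{\Lambda b}{r^2}\right)|\eta|^2dr\le2\int_\rho^\ell w|\eta|\,|J|\,dr. \tag{26}
$$

Move the third term of (23) to the left. By (21), the coefficient of $w|\eta|^2$ is then, up to an error $C_\Lambda X_*/r$,

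$$
Q=\bar b'+\frac{\bar b}r+\frac{\Lambda\bar b-2C_1|\bar b|}{r^2}.
$$

Take $\Lambda$ so large that $(\Lambda-2C_1)b_0\ge\sup r^2|\bar b'|$. There are three cases.

- For $r\ge\bar\rho+d$, we have $Q\ge b_0/r$.
- For $\bar\rho\le r\le\bar\rho+d$, we have $Q\ge\kappa_0$. This is the red-shift.
- For $\rho\le r<\bar\rho$, if such radii occur, $|\bar b|\le C\delta$ and so $Q\ge\kappa_0-C_\Lambda\delta$.

The coefficient is therefore at least $(c_0-C_\Lambda X_*)/r$, with $c_0>0$ independent of $\Lambda$. Applying Young's inequality to the rest of (23),

$$
2\dot E_\lambda+\frac{c_0}2D_\lambda\le C\int_\rho^\ell w\left(r\delta^4+\frac{X^2}{r^3}\right)dr+C_\Lambda X_*\left(D_\lambda+\int_\rho^\ell\frac{wX^2}r\,dr\right). \tag{27}
$$

The $\delta^4$ term is at most $C_\Lambda R\delta^4\le C_\Lambda\delta^2$. In the other two integrals, insert (20) and exchange the order of integration. Using

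$$
\int_t^\infty\frac{e^{\Lambda/r}}{r^{7/2}}\,dr\le\frac{e^{\Lambda/t}}{\Lambda t^{3/2}},\qquad \int_t^\infty\frac{e^{\Lambda/r}}{r^{3/2}}\,dr\le\frac{2e^{\Lambda/t}}{t^{1/2}},
$$

we find

$$
\int_\rho^\ell\frac{wX^2}{r^3}\,dr\le C_\Lambda\delta^2+\frac C\Lambda D_\lambda,\qquad \int_\rho^\ell\frac{wX^2}r\,dr\le C_\Lambda\delta^2+2D_\lambda .
$$

So the right side of (27) is at most $C_\Lambda\delta^2+(C/\Lambda+C_\Lambda X_*)D_\lambda$. Fix $\Lambda$ large, and then $X_0$ small, so that the coefficient of $D_\lambda$ here is at most $c_0/4$. Since $D_\lambda\ge E_\lambda/\ell$ and $\ell\le C\min(\lambda,v)$, we obtain (25). $\square$

We can now close the argument. The function $\psi(v)=\min(1,2\lambda/(c_1v))$ satisfies

$$
\dot\psi+\frac{c_1\psi}{\min(\lambda,v)}\ge\frac{c_1}v
$$

almost everywhere. This is immediate where $\psi=1$, and elsewhere the left side equals $(2-\psi)/v$. Since $\delta^2=\varepsilon/v$ and $E_\lambda(v_0)=0$, comparison with (25) gives

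$$
E_\lambda\le C\varepsilon\psi\le C\varepsilon\lambda/v .
$$

Split the integral $Y(r)$ at the radii $\lambda_k=2^k\lambda_0$. The piece ending at $\lambda_k$ is at most $C\lambda_k^{-1/2}E_{\lambda_k}\le C\varepsilon\lambda_k^{1/2}/v$. Summing the geometric series gives $Y(r)\le C\varepsilon r^{1/2}/v$, and therefore

$$
X(r)^2\le C\varepsilon r/v,\qquad X_*^2\le C\varepsilon. \tag{28}
$$

Choose $\varepsilon_0$ so small that (28) forces $X_*\le X_0/2$, and that the same bound holds initially. By continuity, $X_*$ never reaches $X_0$. Lemma 2 and section 3.2 then show that the solution exists for all $v\ge v_0$. By Lemma 1 it solves the field equations. Equations (16), (21) and (28) prove part (i) of Theorem 1.

### 3.5 Is it a black hole?

Along an outgoing ray outside $r=\rho(v)$, put $z=r-\rho>0$. Then $2\dot z=b(v,r)-b(v,\rho)$. For small $\varepsilon$, (21) and (28) show that the right side is at least $\kappa_0z/2$ when $z\le d/2$, and at least $b_0/2$ when $z\ge d/2$. So every such ray reaches infinity, with $r$ eventually growing at least linearly in $v$. By (7), $r$ is a concave function of the affine parameter, which must therefore be unbounded.

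The construction of section 3.2 also applies on a short interval $x_0-\zeta\le x\le x_0$. Fix a finite time. While $(r,\phi,N,b,A)$ stay near their horizon values, $h$ and $\ln j$ are bounded up to that time independently of $\zeta$. The radial equations then keep $(r,\phi,N,b,A)$ within $O(\zeta)$ of their horizon values. So for small $\zeta$ the solution exists up to the chosen time. By uniqueness these extensions fit together along the whole horizon.

Since $x$ cannot increase along a future-directed causal curve, no signal crosses $r=\rho(v)$ outwards. The radius $\rho$ is bounded by (16). This proves (ii).

If $s$ is constant, every $u_k$ vanishes. Then $\gamma=\bar\gamma$ and $\|\dot\gamma\|^2\le C\varepsilon^2/v^2$. Taking the supremum over $[v,\infty)$ in (14), and absorbing the small quadratic term, gives $\theta\le C\varepsilon^2/v^2$. Now (15) gives (11), proving (iii).

### 3.6 What if the variation stops?

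Suppose that $p$ is eventually constant. In this subsection, implied constants may depend on the history.

At late times $\gamma=\bar\gamma$, $\theta=0$ and $\rho=\bar\rho$, while $y-\bar y$ decays exponentially and $\partial_v\bar h=0$. Lemmas 2 and 3 used $\delta$ only to bound the mismatch on the horizon and the term $\partial_v\bar h$, together with $\delta^2\le\varepsilon/v$. At late times they therefore hold with $\delta$ replaced by an exponentially decaying function. Make this replacement, also in (20).

Equation (25) with $\lambda=\infty$ gives $E_\infty=O(v^{-c_1})$. Put $\beta=c_1/4$. For a given large $v$, take $\lambda=v^{1-\beta}$ and integrate (25) over $[v/2,v]$. This shows that $E_\lambda(v)$, and hence $X(\lambda)$, decay faster than any power of $v$. Up to such negligible terms $X_*^2\le CR^{1/2}\lambda^{-1/2}E_\infty$, so

$$
X_*=O(v^{-7\beta/4}). \tag{29}
$$

With (21), this proves the uniform convergence.

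To bound the mass, let $Z=\int_\rho^R|\eta|\,dr$. The equation for $\eta$ can be written $L(j\eta)=jJ/2$, so $\dot Z\le\frac12\int|J|\,dr$. The region $r\le\lambda$ contributes negligibly. For $r\ge\lambda$, use (23) and $|\Delta\phi|\le C(\delta+Z)/r$. This gives

$$
\dot Z\le(1+Z)\,O\!\left(X_*/\lambda+\lambda^{-2}\right)=(1+Z)\,O\!\left(v^{-1-3\beta/4}+v^{-3/2}\right).
$$

So $Z$ is bounded. Splitting the integral in (22) at $\lambda$ now gives $\Delta A=O(1/\lambda)=O(v^{-3/4})$. On an escaping ray $\bar A=O(1/v)$, so $A=O(v^{-3/4})$ there.

Differentiating $m=r/2-rj\,Lr/W$ and using (5c) and (7), one finds

$$
Lm=\frac{\|A\|^2}N+\frac{bV}{4r^2}.
$$

Both terms are integrable along the ray. This proves (iv) and completes the proof of Theorem 1. $\square$

### 3.7 The second law and its converse

We now prove Theorem 2. Suppose that $s$ is non-decreasing along $p(\tau)$. Choose a smooth non-decreasing function $T$ with $T(0)=0$ and $T=1$ on $[1,\infty)$, and put $\tau(v)=T(a\ln(v/v_0))$ with $a>0$. Then (9) holds with $\varepsilon=O(a)$. By (10) and $r\le Cv$, the error is uniformly $O(\sqrt a)$, so the path is realisable.

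Conversely, suppose that a solution has $\dot\rho<0$ somewhere on its event horizon. Nearby exterior rays then have $Lr<0$. By (7) this persists, so they cannot reach infinity, a contradiction. Hence $\rho$ is non-decreasing. Letting the error tend to zero shows that $\bar\rho$ is non-decreasing along any realisable path. $\square$

## 4 Which histories are possible?

### 4.1 An example from M-theory

Compactify eleven-dimensional supergravity on a rectangular seven-torus:

$$
ds_{11}^2=e^{-\sigma}ds^2+\sum_{i=1}^7e^{2\phi_i}dy_i^2,\qquad \sigma=\sum_i\phi_i. \tag{30}
$$

Take the four-form $F_4$ to be the sum of the four terms in Table 1, each $F^I$ being spherically symmetric.

| $I$ | Wrapped brane | Term in $F_4$ | Type of $F^I$ | $\ln\alpha_I$, up to a constant |
|---|---|---|---|---|
| 1 | M2 on 12 | $F^1\wedge dy_1\wedge dy_2$ | electric | $2\phi_1+2\phi_2-\sigma$ |
| 2 | M2 on 34 | $F^2\wedge dy_3\wedge dy_4$ | electric | $2\phi_3+2\phi_4-\sigma$ |
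| 3 | M5 on 13567 | $F^3\wedge dy_2\wedge dy_4$ | magnetic | $\sigma-2\phi_2-2\phi_4$ |
| 4 | M5 on 24567 | $F^4\wedge dy_1\wedge dy_3$ | magnetic | $\sigma-2\phi_1-2\phi_3$ |

*Table 1: The four charges, and the fine structure constant associated with one unit of each.*

This ansatz is consistent for arbitrary dependence on $v$ and $r$. Any two of the terms share a differential, so $F_4\wedge F_4=0$. No two share three, so the stress tensor has no cross terms.

The equations reduce to those of (2), with $\mathcal G_{ij}=\frac12\delta_{ij}+\frac14$ and $V=\sum_In_I^2\alpha_I$, where the $n_I$ count the branes. Write $\alpha_I\propto e^{2a_I\cdot\phi}$, raising indices with $\mathcal G^{ij}=2\delta^{ij}-\frac29$. Then

$$
\sum_Ia_I=0,\qquad a_I\cdot a_J=4\delta_{IJ}-1. \tag{31}
$$

The Kaluza–Klein particles have mass ratios $\mu_i^2\propto e^{-\sigma-2\phi_i}$. The logarithms of $\alpha_1,\mu_2,\dots,\mu_7$ are independent affine functions of $\phi$, so these seven constants are global coordinates on the moduli space.

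The static black holes are known [15]. Put $q_I^2=n_I^2\alpha_I(\phi_\infty)$ and, for $\nu>0$, $M_I=(\nu^2+4q_I^2)^{1/2}$. Then

$$
ds^2=-\frac{\xi^2-\nu^2}{r^2}\,dv^2+2\,dv\,d\xi+r^2d\Omega^2,\qquad r^4=\prod_I(\xi+M_I),
$$
$$
\bar\phi=\phi_\infty-\frac14\sum_Ia_I\ln\left(1+\frac{M_I}\xi\right). \tag{32}
$$

One can check (3), (5b) and (5c) directly from (31) and the identity

$$
\frac d{d\xi}\,\frac{\xi^2-\nu^2}{\xi+M_I}=1-\frac{4n_I^2\alpha_I(\bar\phi)}{r^2}.
$$

Here $\bar N=d\xi/dr>0$, the fields are smooth in $1/r$, and $\xi=\nu$ is a non-degenerate horizon. The mass and entropy are

$$
\mu=\frac14\sum_IM_I,\qquad s=\prod_I(\nu+M_I)^{1/2}. \tag{33}
$$

When all four $q_I$ equal $q/2$, this is the Reissner–Nordström black hole and (33) reduces to (1).

At fixed $\phi_\infty$ we have $\partial s/\partial\nu>0$, and $s$ runs from $s_{\rm ext}=4|q_1q_2q_3q_4|^{1/2}$ to infinity. By (31), $s_{\rm ext}$ does not depend on $\phi_\infty$. So $(\phi_\infty,s)$, with $s>s_{\rm ext}$, are global coordinates on the family, and every compact set of them is a regular family. Theorem 1 now gives the solutions sought in [2].

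**Corollary 1.** *Fix the charges $n_I$, an entropy $s>s_{\rm ext}$ and a compact set of positive values of $(\alpha_1,\mu_2,\dots,\mu_7)$. For small enough $\varepsilon$, every smooth history of these constants in that set, with derivative at most $\varepsilon$ with respect to $\ln v$, occurs in the sense of (10) around a black hole of eleven-dimensional supergravity. Its entropy stays within $O(\varepsilon^2/v_0)$ of $s$.*

For a simple illustration, take $n_1=n_2=n$ and $n_3=n_4=0$, and keep $\alpha_1=\alpha_2=\alpha$. Then (33) gives $s=4(\mu^2-n^2\alpha)$. By Theorem 2, a path with $\mu^2>n^2\alpha$ is realisable exactly when

$$
\frac{d\mu^2}{d\tau}\ge n^2\frac{d\alpha}{d\tau}. \tag{34}
$$

Thus $\alpha$ may rise, fall or oscillate. If it rises, the radiation that makes it rise also raises the mass of the hole.

### 4.2 Is M-theory special?

It is not. Large black holes form a suitable family in every theory (2) with real-analytic couplings.

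Put $z=\bar\rho/r$ and $u=d\phi/dz$, and let $\langle f\rangle(z)=\int_0^1f(z+t(1-z))\,dt$ be the mean of $f$ between $z$ and $1$. The static equations are

$$
\frac{dN}{dz}=-zN\|u\|^2,\qquad \frac d{dz}\frac bz=-\frac N{z^2}+\frac{NV}s,\qquad \frac{d(bu)}{dz}=\frac{N\nabla V}{2s}-b\,\Gamma(u,u).
$$

Given $u$, define

$$
\phi=\phi_\infty+\int_0^zu\,dt,\qquad N=\exp\left(-\int_0^zt\|u\|^2dt\right),
$$
$$
b=(1-z)B,\qquad B=1+z\left\langle\frac{N-1}{z^2}-\frac{NV}s\right\rangle .
$$

These solve the first two equations. The third holds provided that

$$
u=\frac1B\left\langle b\,\Gamma(u,u)-\frac{N\nabla V}{2s}\right\rangle. \tag{35}
$$

Work in the Banach space of bounded holomorphic functions on $|z|<2$ that are real on the real axis, extending the couplings holomorphically. Integration and averaging are bounded operations on this space. So is division by $z^2$ on functions which, like $N-1$, have a double zero at the origin.

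The right side of (35) is therefore smooth in $(u,\phi_\infty,1/s)$ near $u=0$, $1/s=0$. At these values it vanishes, together with its derivative in $u$. The implicit function theorem gives a unique small solution for all large $s$, smooth in $(\phi_\infty,s)$, with a threshold that is uniform for $\phi_\infty$ in a compact set. Since $B$ is close to $1$, compact sets of these solutions are regular families.

**Corollary 2.** *Take any theory (2) with real-analytic couplings, any charges and any compact region of the moduli space. For every sufficiently large $s$ there is $\varepsilon_0>0$ such that each smooth history in that region with $|d\phi_\infty/d\ln v|\le\varepsilon\le\varepsilon_0$ occurs, in the sense of (10), around a black hole with those charges and with entropy $s+O(\varepsilon^2/v_0)$.*

### 4.3 Summary

Consider a laboratory at a fixed large radius $r$ in one of these spacetimes. By (10), its clock measures $v$ and its experiments measure the prescribed constants, with errors $O(1/r+\sqrt{\varepsilon r/v})$ in the clock rate and in the constants. These errors can be made as small as we wish. Whichever slow history the experimenters record, there is an exact solution in which a charged black hole accompanies it and obeys the second law.

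## 5 Earlier views

The closest earlier statements are collected here. The authors' own words are in italics, and my comments follow.

### 5.1 Fairbairn and Tytgat [4]

These authors use the first law to show that a dilaton black hole keeps its entropy under adiabatic changes of $\alpha$. They note that the entropy of a neutral hole increases at finite rates, and add:

*Presumably this result can be extended to the charged dilaton black hole but we have not tried to do so.*

Response: Equation (11) is such an extension, for general couplings and with a bounded error. Its leading term is the familiar scalar accretion rate, obtained for neutral holes in perturbation theory [16]. What Theorem 1 adds is an exact spacetime in which the process occurs, including over a large total change of $\alpha$.

### 5.2 Bekenstein and Schiffer [5]

*We confirm that variability of $\alpha$ in the wake of expansion of the universe does not threaten the generalized second law.*

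Response: The observation that the mass must respond to $\alpha$ belongs to these authors and to [3, 4]; see also [17]. It removes a proposed obstruction. Theorem 2 shows that, for slow classical processes, no other obstruction exists.

### 5.3 Cárdenas, Julié and Deruelle [6]

*...the readjustment of the black hole is always such that, at the adiabatic approximation, its entropy remains constant.*

Response: Theorem 1 shows that every such adiabatic path in a regular family is a limit of exact solutions. These limits are reversible transformations in the sense of Christodoulou [18]. The theorem also covers every path of increasing entropy.

### 5.4 Gibbons and Maeda [8]

*Can we find more realistic black hole solutions?*

Response: The solutions of Maeda, Ohta and Uzawa [7], which [8] generalises, already combine M-theory charges with time-dependent moduli. They deserve credit as a special answer to Duff's question. They are explicit and approach a Friedmann universe, two advantages that mine lack. However, they are maximally charged and their time dependence is fixed by the ansatz. Corollary 1 allows every entropy above the extremal one, and seven free functions of time.

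### 5.5 Kehle and Unger [13], and other constructions

Kehle and Unger join prescribed spacetime regions by choosing data along an event horizon. Dafermos, Holzegel and Rodnianski [12] construct vacuum black holes from scattering data that approach one Kerr solution exponentially. Luk, Oh and Yang [19] construct global Einstein–scalar solutions of large total variation, without black holes. Sen [20] uses black holes to create large regions in which the moduli take prescribed values.

Response: None of these results prescribes a whole history of a black hole and its ambient constants while controlling the exterior for all future time. To my knowledge the uniform estimate (10), and with it the converse of the area theorem in Theorem 2, are new.

## 6 Conclusions

That black holes cannot choose between varying $c$ and varying $e$ follows from the freedom to change units. That they cannot choose between slow variations of the dimensionless constants follows from the field equations. Among paths of non-extremal static black holes with fixed charges, the realisable ones are precisely those of non-decreasing entropy, and the mass of the hole is free to make up whatever the constants require.

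The result has limits. It is classical and spherically symmetric, and it assumes that the scalars have no potential. I have not computed $\varepsilon_0$, which may shrink as extremality is approached. The solutions fill the future exterior of two intersecting light cones and are driven by suitably chosen incoming radiation. I do not claim that they are stable, or that a homogeneous universe would supply that radiation. Cosmology and experiment may well restrict slow variations of the constants, but the classical second law for these black holes does not.
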